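\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\Cp{{\mathbb C_p}}\def\Gm{\mathbb G_m}
\def\DD{\mathbb D}
\def\OO{\mathcal O}\def\cC{\mathcal C}\def\cX{\mathcal X}\def\cG{\mathcal G}
\def\cM{\mathcal M}\def\cN{\mathcal N}\def\cP{\mathcal P}\def\cR{\mathcal R}
\def\fa{{\mathfrak a}}\def\fb{{\mathfrak b}}\def\fm{{\mathfrak m}}\def\fn{{\mathfrak n}}
\def\fs{{\mathfrak s}}\def\ft{{\mathfrak t}}
\def\bx{\mathbf x}\def\by{\mathbf y}\def\bz{\mathbf z}
\def\Kbar{{\bar K}}\def\kbar{{\bar k}}\def\Ainf{A_{\mathrm{inf}}}
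\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Torsion of Jacobians and thickenings of the special fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the Jacobian of a curve over a local field $K$. For every $m$ invertible in $K$ we describe the Galois module $A[m]$, and not only its graded pieces, in terms of a thickening of the special fibre of a semistable model. When $K$ is $p$-adic we find, for each curve and each $n$, exactly how thick this must be to determine $A[p^n]$. The threshold is $n+\frac1{p-1}-2h$, where $h$ is the least valuation of a Hodge--Tate period.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be the fraction field of a Henselian DVR of residue characteristic $p\ge0$, and let $C/K$ be a smooth proper geometrically connected curve of positive genus, with Jacobian $A$. We ask how much of the reduction of $C$ is needed to recover the action of the absolute Galois group $G_K$ on the torsion of $A$.

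Let $\cC/\OO_F$ be a semistable model of $C$ over a finite Galois extension $F/K$ to which the semilinear action of $G_K$ on $C_F$ extends, such as the minimal regular model. Let $Y$ be its geometric special fibre, $\tilde Y$ the normalisation of $Y$, and $\Upsilon$ the dual graph. For perfect residue fields and $l\ne p$, T.~Dokchitser, V.~Dokchitser and Morgan \cite{DDM} proved that $T_lA$ has a $G_K$-stable filtration whose graded pieces are, as $G_K$-modules,
\begin{equation}\label{graded}
 H^1(\Upsilon,\Z)\otimes\Z_l(1),\qquad T_l\Pic^0\tilde Y,\qquad H_1(\Upsilon,\Z)\otimes\Z_l .
\end{equation}
This does not say how the pieces fit together, and it excludes $l=p$. We address both points.

Let $\OO$ be the valuation ring of the separable closure $\Kbar$, with maximal ideal $\fm$ and (algebraically closed) residue field $\kbar$. Put $\cX=\cC\otimes\OO$, and $\cX_\fa=\cC\otimes\OO/\fa$ for an ideal $0\ne\fa\subseteq\fm$, so that $Y=\cX_\fm$. At each node $e$ of $Y$, with branches $b,b'$, choose \emph{coordinates}: elements $x_b,x_{b'}$ of the Henselian local ring of $\cX$ at $e$ that restrict to uniformisers on $b$ and $b'$ respectively and satisfy
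$$x_bx_{b'}=q_e\in\fm .$$
We view a $1$-chain on $\Upsilon$ as an integer-valued function on the branches with $\gamma(b')=-\gamma(b)$. It lies in $H_1=H_1(\Upsilon,\Z)$ if it sums to zero on each component of $\tilde Y$. For a family $c=(c_e)$ in $\Kbar^\times$ define
$$\tau_c\colon H_1\to H^1(\Upsilon,\Kbar^\times)=\Hom(H_1,\Kbar^\times),\qquad
 \tau_c(\gamma)(\delta)=\prod\nolimits_e c_e^{\gamma(b)\delta(b)},$$
where $b$ is either branch at $e$.

A family $(f_b)$ of units on the punctured branches of $\cX_\fa$ is a set of transition functions for a line bundle $[f_b]$, trivial near each node and on the smooth locus. Constant families give a map from $H^1(\Upsilon,\OO^\times)$ to the group $\Pic^0\cX_\fa$ of line bundles of multidegree zero; here $(c_b)$ represents the class $\delta\mapsto\prod_bc_b^{-\delta(b)}$. Define a pushout $J_\fa$ and a map $u\colon H_1\to J_\fa$ by
\begin{equation}\label{defu}
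 J_\fa=\frac{\Pic^0\cX_\fa\oplus H^1(\Upsilon,\Kbar^\times)}{H^1(\Upsilon,\OO^\times)},\qquad
 u(\gamma)=\bigl[x_b^{\gamma(b)}\bigr]+\tau_q(\gamma).
\end{equation}

\begin{theorem}\label{main}
The map $u$ is injective, $G_K$-equivariant and independent of the coordinates. Let $m\ge1$ be invertible in $K$ and let $0\ne\fb\subseteq\fm$ be an ideal, with $\fb^{p-1}\subseteq p\fm$ if $p\mid m$. Then lifting and multiplying by $m$ is a well-defined map $J_\fb\to J_{m\fb}$, and there is a canonical isomorphism of $G_K$-modules
$$
 A[m]\;\cong\;\frac{\{(P,\gamma)\in J_\fb\times H_1\;:\;mP=u(\gamma)\text{ in }J_{m\fb}\}}{\{(u(\gamma),m\gamma)\;:\;\gamma\in H_1\}} .
$$
\end{theorem}

\begin{corollary}\label{cortate}
For $l\neq p$ we have $T_lA\cong T_l(J_\fm/uH_1)$. Explicitly, choose homomorphisms $u_n\colon H_1\to J_\fm$ with $u_0=u$ and $lu_{n+1}=u_n$. Then $T_lA\cong T_l\Pic^0Y\oplus(H_1\otimes\Z_l)$, with $\sigma\in G_K$ acting by
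$$\sigma(x,\gamma)=\bigl(\sigma x+(\sigma u_n(\gamma)-u_n(\sigma\gamma))_n,\ \sigma\gamma\bigr)\qquad(\gamma\in H_1).$$
\end{corollary}

Cycles vanish at separating nodes, so $J_\fa$ and $u$ depend only on the congruence class of $\cC$ in the following sense.

\begin{definition}
Models $\cC,\cC'$ as above, of curves $C,C'$ over $K$, are \emph{congruent modulo $\fa$} if there is a $G_K$-equivariant $\OO/\fa$-isomorphism $\cX_\fa\cong\cX'_\fa$ and, at every non-separating node, there are coordinates on $\cX$ and $\cX'$ that correspond under it and have $q'_e/q_e\in1+\fa$.
\end{definition}

Suppose that $K/\Q_p$ is finite. Normalise the valuation by $v(p)=1$, and write $p^r$ for an element of valuation $r$. By Theorem \ref{main}, a congruence modulo $p^r$ preserves $A[p^n]$ if $r>n+\frac1{p-1}$. Our main result replaces this by the exact bound for each curve. Let $\hat A$ be the formal group of $\Pic^0_{\cC/\OO_F}$ over $\OO_\Cp$, and put
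$$h=\min\{v(d\chi):\chi\in\Hom(\hat A,\hat{\mathbb G}_m)\},$$
where $v(d\chi)$ is the least valuation of a linear coefficient of the power series $\chi$. We will see that $0\le h<\frac1{p-1}$, and that $h=0$ if and only if $H_1\ne0$ or some component of $\tilde Y$ has positive $p$-rank.

\begin{theorem}\label{mainp}
Let $K/\Q_p$ be finite, let $n\ge1$, let $r>0$ be rational, and put
$$\rho_n=n+\frac1{p-1}-2h .$$
\begin{enumerate}
\item If $r>\rho_n$ and $C'/K$ has a model congruent to $\cC$ modulo $p^r$, then its Jacobian $A'$ satisfies $A'[p^n]\cong A[p^n]$ as $G_K$-modules.
\item If $r\le\rho_n$, then over some finite extension $L/F$ there is a curve $C'$, with a model congruent to $\cC_{\OO_L}$ modulo $p^r$, such that $G_L$ acts trivially on $A[p^n]$ but not on $A'[p^n]$.
\end{enumerate}
\end{theorem}

There is no restriction on $p$, on the genus, on the reduction type or on the ramification of $F/\Q_p$. The counterpart for $l\ne p$ is as follows. Local fields are taken to be complete.

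\begin{theorem}\label{mainl}
Let $l\ne p$.
\begin{enumerate}
\item If $\cC$ and $\cC'$ are congruent modulo $\fm$, then $T_lA\cong T_lA'$ as $\Z_l[G_K]$-modules.
\item Let $K$ be a local field, and let $\cC,\cC'/\OO_F$ be regular with $G_K$-equivariantly isomorphic special fibres. Write $k_e\subset\kbar$ for the fixed field of the stabiliser of a node $e$. If $l\nmid|k_e^\times|$ for all non-separating $e$, then $T_lA\cong T_lA'$.
\item Let $K$ be a local field and $H_1\ne0$. Over some finite $L/F$ there is a curve $C'$, with a model having the same special fibre as $\cC_{\OO_L}$, such that $G_L$ acts trivially on $A[l]$ but not on $A'[l]$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{corhyp}
Suppose $p\ne2$. Let $C\colon y^2=c\prod_{\alpha\in\cR}(x-\alpha)$ and $C'\colon y^2=c'\prod_{\alpha\in\cR}(x-\alpha')$ be curves over $K$ with $c/c'\in K^{\times2}$, where $\alpha\mapsto\alpha'$ is a $G_K$-equivariant bijection of the roots such that $\frac{\alpha'-\beta'}{\alpha-\beta}\in1+\fm$ for all $\alpha\ne\beta$. Then $T_lA\cong T_lA'$ as $\Z_l[G_K]$-modules for every $l\ne p$.
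\end{corollary}

With $\Q_l$-coefficients this is \cite[Thm.~19.1]{DDMM}. Aylward \cite{Ay} proved the integral statement for elliptic curves and $l=2$, and asked whether it holds in higher genus.

\begin{remark}
If $\cC$ is regular and $\pi_F$ is a uniformiser of $F$, an equivariant isomorphism modulo $\pi_F\fa$ is a congruence modulo $\fa$ (Lemma \ref{coords}). So $\cC\bmod\pi_F^2$, with its semilinear action, determines $T_lA$ for all $l\ne p$, and $\cC\bmod\pi_F^N$ determines $A[p^n]$ once $(N-1)v(\pi_F)>\rho_n$. If $\Upsilon$ is a tree, $Nv(\pi_F)>\rho_n$ suffices. Note that the optimality in Theorem \ref{mainp}(2) allows the ground field to grow, and that we do not treat $p$-torsion when $K$ has characteristic $p$.
\end{remark}

\begin{remark}
For $l\ne p$ it is known that the cohomology of a log smooth family depends only on its logarithmic special fibre; see Nakayama \cite{Na} and Kisin \cite{Ki2}. The complex $H_1\to J_\fm$ is a reduction of Raynaud's $1$-motive \cite{Ra}, and Corollary \ref{cortate} should be regarded as an explicit, equivariant form of the description of the logarithmic Jacobian in \cite[\S6.2]{IKNU} and \cite{MW}. The filtration on units that we use for $p\mid m$ goes back to Bloch--Kato \cite{BK}.

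That torsion is constant on \emph{some} neighbourhood in a family is a case of Kisin's local constancy theorem \cite{Ki1}; see also \cite{Sch}. The constant $n+\frac1{p-1}$ is the one in Fontaine's ramification bound \cite{Fo}, and for Tate curves and ordinary abelian varieties it can be read off from the Tate and Serre--Tate parameters. We know of no earlier determination of the exact threshold in general. The matrix $\Theta$ that governs it in \S\ref{secdisc} is an integral analogue of the geometric Sen operator of Pan \cite{Pan} and Rodr\'iguez Camargo \cite{RC}.
\end{remark}

We revisit the two examples of \cite{DDM}. In both, $p>3$, $\pi=\sqrt[3]p$, $\zeta$ is a primitive cube root of unity and $F=\Q_p(\zeta,\pi)$.

\begin{example}
The elliptic curve $y^2=x^3+p^2$ over $\Q_p$ has the smooth model $y^2=x^3+1$ over $\OO_F$. If $p\equiv1\bmod3$ the reduction is ordinary, so $\rho_n=n+\frac1{p-1}$. If $p\equiv2\bmod3$, then $\hat A$ is a Lubin--Tate group for the unramified quadratic extension of $\Q_p$, and its period has valuation $h=\frac1{p-1}-\frac1{p^2-1}$ by \cite[Lemma 3.4]{ST}. Hence $\rho_n=n-\frac1{p+1}$. So congruences modulo $p^n$ preserve the $p^n$-torsion over every finite extension of $\Q_p$ in the second case, but not in the first.
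\end{example}

\begin{example}
If all components of $\tilde Y$ are rational, then $J_\fm=\Hom(H_1,\Kbar^\times/(1+\fm))$. Choose a function $f_\gamma$ on $\tilde Y$ with divisor $\sum\gamma(b)b$, and divide the transition functions in \eqref{defu} by it. This gives
$$u(\gamma)(\delta)=\prod\nolimits_eq_e^{\gamma(b)\delta(b)}\prod\nolimits_b\bigl((f_\gamma/x_b^{\gamma(b)})(b)\bigr)^{\delta(b)} .$$
Take $C/\Q_p\colon y^2=\prod_{i=0}^2((x-\zeta^i\pi)^2-p)$, with the model $y^2=\prod_i((x-\zeta^i)^2-\pi)$ over $\OO_F$. The special fibre consists of two lines meeting at $x=1,\zeta,\zeta^2$. At the $i$th node the functions $\frac12\bigl(x-\zeta^i\pm\sqrt{(x-\zeta^i)^2-\pi}\bigr)$ are coordinates with product $\pi/4$, and each restricts to $x-\zeta^i$ on its own branch. Cycles are triples of integers with sum zero, and $(\zeta^i-\zeta^j)^2=-3\zeta^{i+j}$ for $i\neq j$, so
$$u(\gamma)(\delta)=\prod_i(\pi/4)^{\gamma_i\delta_i}\prod_{i\ne j}(\zeta^i-\zeta^j)^{2\delta_i\gamma_j}=\prod_i\bigl(-\zeta^i\pi/12\bigr)^{\gamma_i\delta_i}.$$
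This determines $T_lA$ for all $l\ne p$. For instance, if $p\nmid m$ then $F(A[m])$ is the splitting field of $X^{3m}+p/1728$. The unit $1728$ cannot be seen in \eqref{graded}.
\end{example}

\subsection*{Layout}
In \S\ref{secunits} we prove Theorem \ref{main} by truncating the Kummer sequence, and compute the effect of changing the $q_e$. In \S\ref{secdisc} we find the exact radius on which the $p^n$-torsion of a family of $p$-divisible groups is constant. These results are combined in \S\ref{seccurves} to prove Theorems \ref{mainp} and \ref{mainl} and Corollary \ref{corhyp}.

\section{Units on a semistable model}\label{secunits}

\begin{notation}
All sheaves are \'etale. Let $j\colon C_\Kbar\to\cX$ and $i\colon Y\to\cX$ be the inclusions, and put
$$\cM=i^*j_*\Gm,\qquad\cM_\fa=\cM/(1+\fa\, i^*\OO_\cX).$$
Let $\cN_\fa\subset\cM_\fa$ be the image of $\Kbar^\times\cdot i^*\OO_\cX^\times$. As $\fm/\fa$ is a nil ideal, $\cX_\fa$ and $Y$ have the same \'etale site. The group $G_K$ acts on all these objects through its action on $\cX$.
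\end{notation}

\subsection{Local structure}

\begin{lemma}\label{local}
Let $B$ be the strictly Henselian local ring of $\cX$ at a point of $Y$. Then $\Pic(B\otimes\Kbar)=0$. The group $(B\otimes\Kbar)^\times$ is $\Kbar^\times B^\times$ at a smooth point, and $\Kbar^\times B^\times\times x^\Z$ at a node with \'etale chart $xy=q$.
\end{lemma}

\begin{proof}
By passing to the limit, it suffices to treat the corresponding ring $B_L$ over $\OO_L$ for large finite $L/F$. It is normal with regular generic fibre. At a smooth point it is regular, hence factorial, and $\pi_L$ is prime. At a node its class group injects into that of its completion, which is generated by the two branches. So the generic fibre has trivial Picard group. A divisor $(a,a')$ supported on the branches is principal exactly when $v_L(q)\mid a-a'$, and such divisors are generated by those of $\pi_L$ and $x$.
\end{proof}

\begin{lemma}\label{coords}
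Let $x,y$ be coordinates at a node, with $xy=q$.
\begin{enumerate}
\item The other coordinates are $\epsilon x,\ c\epsilon^{-1}y$, with $\epsilon\in B^\times$ and $c\in\OO^\times$. Every pair of uniformisers of the two branches lifts to coordinates, and determines $c$ modulo $\fm$.
\item If $\cC$ is regular, an equivariant isomorphism $\cX_{\pi_F\fa}\cong\cX'_{\pi_F\fa}$ gives a congruence modulo $\fa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $x,y$ come from an \'etale chart. By Lemma \ref{local} any other coordinates are unit multiples of $x$ and $y$, and the product of the two units is constant. Given uniformisers $ax$ and $a'y$, let $c$ lift $a(0)a'(0)$, as it must, and let $\epsilon$ restrict to $a$ and $c/a'$ on the two branches.

(2) Here $q$ is $\pi_F$ times a unit. Lift $x,y$ through the isomorphism to $x',y'$ on $\cX'$. Then $x'y'=qw$ with $w\equiv1\bmod\fa$, and $x',y'/w$ are the required coordinates.
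\end{proof}

\begin{lemma}\label{kummer}
For $m$ and $\fb$ as in Theorem \ref{main}, the $m$th power map induces $\cM_\fb\to\cM_{m\fb}$, and canonically
$$A[m]\cong\mathbb H^1\bigl(Y,[\cM_\fb\xrightarrow{m}\cM_{m\fb}]\bigr),$$
with the complex in degrees $0$ and $1$. The natural map from $H^1(\Upsilon,\mu_m(\Kbar))$ to this group is injective.
\end{lemma}

\begin{proof}
By Lemma \ref{local}, $R^1j_*\Gm=0$. So the Kummer sequence gives a map $[\cM\xrightarrow m\cM]\to i^*Rj_*\mu_m$ whose cone lies in degrees $\ge2$. By proper base change,
$$A[m]=H^1(C_\Kbar,\mu_m)=\mathbb H^1\bigl(Y,[\cM\xrightarrow m\cM]\bigr).$$
For $0\ne\beta\in\fb$ write $(1+\beta z)^m=1+m\beta f(z)$. The coefficient of $z^k$ in $f$ is $\frac1m\binom mk\beta^{k-1}=\frac1k\binom{m-1}{k-1}\beta^{k-1}$. For $k\ge2$ it lies in $\fm$: this is clear if $p\nmid m$, and otherwise follows from $v_p(k)\le\frac{k-1}{p-1}$. Thus $f(z)\equiv z\bmod\fm$, and $f$ is bijective on each $B$ by Hensel's lemma. Hence the $m$th power map $1+\fb B\to1+m\fb B$ is bijective, and we may divide by this acyclic subcomplex.

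The kernel of $m$ on $\cM$ is the constant sheaf $\mu_m(\Kbar)$. Its $H^1$ contains $H^1(\Upsilon,\mu_m(\Kbar))$ and injects into $\mathbb H^1$.
\end{proof}

\subsection{Global structure}

\begin{lemma}\label{global}
The map $u$ is injective, equivariant and independent of the coordinates. Moreover $H^0(Y,\cM_\fa)=\Kbar^\times/(1+\fa)$, and there is an exact sequence of $G_K$-modules
$$0\to J_\fa/uH_1\to H^1(Y,\cM_\fa)\xrightarrow{\deg}\Z\to0 .$$
\end{lemma}

\begin{proof}
By Lemma \ref{local} there are exact sequences
$$1\to\OO_{\cX_\fa}^\times\to\cN_\fa\xrightarrow v\Q\to0,\qquad 1\to\cN_\fa\to\cM_\fa\to\mathcal S\to0,$$
where $\mathcal S$ is supported on the nodes. We identify $H^0(\mathcal S)$ with the group $C_1$ of $1$-chains by sending $x_b$ to the chain with values $1$ at $b$ and $-1$ at $b'$. By Lemma \ref{coords}(1) this does not depend on the coordinates.

As $H^0(\OO_{\cX_\fa})=\OO/\fa$, the first sequence gives $H^0(\cN_\fa)=\Kbar^\times/(1+\fa)$ and an exact sequence $0\to\Pic\cX_\fa\to H^1(\cN_\fa)\to H^1(Y,\Q)$. The latter receives a map from
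$$0\to H^1(\Upsilon,\OO^\times)\to H^1(\Upsilon,\Kbar^\times)\to H^1(\Upsilon,\Q)\to0,$$
which is an isomorphism on the right because $H^1(\tilde Y,\Q)=0$. So $H^1(\cN_\fa)$ is the pushout of $\Pic\cX_\fa$ and $H^1(\Upsilon,\Kbar^\times)$, and $J_\fa$ is its subgroup of multidegree zero.

Now consider the connecting map $\partial\colon C_1\to H^1(\cN_\fa)$. Near $e$, a chain $\gamma$ lifts to $x_b^{\gamma(b)}$, which on the punctured branch $b'$ equals $q_e^{\gamma(b)}x_{b'}^{\gamma(b')}$. On the smooth locus it lifts to $1$. So, up to an overall sign, $\partial\gamma$ is $[x_b^{\gamma(b)}]$ plus the class of the constant family with $c_b=1$ and $c_{b'}=q_e^{\gamma(b)}$. In particular $\partial=\pm u$ on $H_1$, so $u$ is canonical and therefore equivariant.

Up to sign, the multidegree of $\partial\gamma$ is the boundary of $\gamma$. For $0\ne\gamma\in H_1$, the image of $u(\gamma)$ in $H^1(\Upsilon,\Q)$ takes the value $\sum_e v(q_e)\gamma(b)^2>0$ on $\gamma$. Hence $\partial$ is injective, and $H^0(\cM_\fa)=H^0(\cN_\fa)$. Finally $H^1(\cM_\fa)=H^1(\cN_\fa)/\partial C_1$, and every multidegree of total degree zero is a boundary, as $\Upsilon$ is connected.
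\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cortate}]
The scheme $\Pic^0_{\cC/\OO_F}$ is semiabelian \cite[Thm.~9.4.1]{BLR}. Its group of $\OO$-points is therefore $m$-divisible, and surjects onto $\Pic^0\cX_\fa$. So $J_\fa$ is $m$-divisible and $J_{m\fb}\to J_\fb$ is onto. The $m$th power map $\cN_\fb\to\cN_{m\fb}$ induces the map $J_\fb\to J_{m\fb}$ of the statement. By Lemma \ref{global}, $m\colon H^0(\cM_\fb)\to H^0(\cM_{m\fb})$ is onto. Lemmas \ref{kummer} and \ref{global} now give
$$A[m]\cong\ker\bigl(H^1(\cM_\fb)\xrightarrow mH^1(\cM_{m\fb})\bigr)=\ker\bigl(J_\fb/uH_1\xrightarrow mJ_{m\fb}/uH_1\bigr),$$
which is the group in the theorem since $u$ is injective.

For the corollary take $\fb=\fm$ and $m=l^n$. The isomorphisms are compatible as $n$ varies, since all are induced by $\Pic C_\Kbar=H^1(\cX,j_*\Gm)\to H^1(Y,\cM_\fm)$. The torsion of $J_\fm$ is that of $\Pic^0Y$, and $\gamma\mapsto(u_n(\gamma),\gamma)$ splits the projection $A[l^n]\to H_1/l^n$ as a map of groups. Applying $\sigma$ to this splitting gives the formula.
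\end{proof}

\subsection{Changing the nodes}

\begin{lemma}\label{twist}
Let $m,\fb$ be as in Theorem \ref{main}. Suppose that an equivariant isomorphism $\cX_{m\fb}\cong\cX'_{m\fb}$ matches the coordinates at the non-separating nodes, and at these nodes choose $z_e\in\Kbar^\times$ with $z_e^m=q'_e/q_e$. Then $\iota(P,\gamma)=(P+\tau_z(\gamma),\gamma)$ is a group isomorphism $A[m]\to A'[m]$, and
$$\sigma\iota(P,\gamma)-\iota\sigma(P,\gamma)=\bigl(\tau_{\sigma z/z}(\sigma\gamma),0\bigr),\qquad\text{where }(\sigma z)_{\sigma e}=\sigma(z_e).$$
\end{lemma}

\begin{proof}
By \eqref{defu}, $u'=u+m\tau_z$. Now apply Theorem \ref{main}, using $\sigma\tau_z(\gamma)=\tau_{\sigma z}(\sigma\gamma)$.
\end{proof}

\begin{lemma}\label{change}
Let $K$ be a local field, $e$ a non-separating node, and $L/F$ a finite extension over which the points of $A[m]$, the nodes and their coordinates are defined. Let $w\in\OO_L^\times$ not be an $m$th power in $L$, and suppose that $(w-1)q_e\in m\fb$ with $\fb$ as in Theorem \ref{main}. Then there is a curve $C'/L$ with a semistable model $\cC'/\OO_L$ such that:
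\begin{enumerate}
\item $\cC'\cong\cC_{\OO_L}$ modulo $(w-1)q_e$, with matching coordinates for which $q'_e=wq_e$ and $q'_f=q_f$ at all other nodes $f$;
\item $G_L$ acts non-trivially on $A'[m]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map from deformations of a proper nodal curve to deformations of its nodes is formally smooth \cite[\S1]{DM}. The local deformations $xy=q'_f$ agree with those of $\cC$ modulo $(w-1)q_e$. So the reduction of $\cC_{\OO_L}$ modulo $(w-1)q_e$ lifts to a formal curve with these local equations. It is algebraic because an ample line bundle lifts, and its generic fibre is smooth because all $q'_f\ne0$. By Artin approximation the coordinates can be taken in the Henselian local rings. This proves (1).

As $e$ is non-separating, some cycle has $\gamma(b)=1$ at a branch $b$ of $e$. As $J_{m\fb}$ is $m$-divisible, there is a point $(P,\gamma)\in A[m]$. Take $z_e=w^{1/m}$ and $z_f=1$ for $f\neq e$, and choose $\sigma\in G_L$ that moves $z_e$. Then $\tau_{\sigma z/z}(\gamma)\in H^1(\Upsilon,\mu_m(\Kbar))$ takes the value $\sigma z_e/z_e\ne1$ on $\gamma$. By Lemmas \ref{twist} and \ref{kummer}, $\sigma$ moves $\iota(P,\gamma)$.
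\end{proof}

\section{$p$-divisible groups over a disc}\label{secdisc}

\begin{notation}
Let $L/\Q_p$ be finite and let $\cG\neq0$ be a $p$-divisible group over $\OO_L[[t]]$, where $t=(t_1,\dots,t_d)$. Let $G$ be its fibre at $t=0$, viewed over $\OO_\Cp$, and assume that $G$ is isomorphic to its dual $G^\vee$. A homomorphism $\chi\colon G\to\mu_{p^\infty}$ has a differential $d\chi\in\omega_G$. Let $h$ be the least valuation of such a $d\chi$, and put $\rho_n=n+\frac1{p-1}-2h$. Write
$$\Omega(G)\subset\omega_G\otimes\kbar$$
for the span of the reductions of the $p^{-h}d\chi$. If $d=1$, the deformation $\cG\otimes\kbar[t]/(t^2)$ has a Kodaira--Spencer pairing $\kappa\colon(\omega_G\otimes\kbar)\times(\omega_{G^\vee}\otimes\kbar)\to\kbar$. For rational $r>0$ let $D_r$ be the closed polydisc $v(t_i)\ge r$ over $\Cp$.
\end{notation}

\begin{theorem}\label{disc}
We have $h<\frac1{p-1}$, so $\rho_n>0$ for all $n\ge1$. Moreover:
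\begin{enumerate}
\item if $r>\rho_n$, the finite \'etale cover $\cG[p^n]$ of $D_r$ is constant;
\item if $d=1$ and $\kappa$ does not vanish on $\Omega(G)\times\Omega(G^\vee)$, then $\cG[p^n]$ is not constant on $D_{\rho_n}$.
\end{enumerate}
\end{theorem}

\subsection{Dieudonn\'e modules}
Let $\Ainf=W(\OO_\Cp^\flat)$, with Frobenius $\varphi$, and let $\varepsilon=(1,\zeta_p,\zeta_{p^2},\dots)$ and $\varpi=(p,p^{1/p},\dots)$. Fix compatible rational powers $\varpi^c$, and take $p^c=(\varpi^c)^\sharp$. Put $\nu=[\varepsilon^{1/p}]-1$ and $\xi=\varphi(\nu)/\nu$, so that $\Ainf/\xi=\OO_\Cp$. For a matrix over $\Ainf$, let $v$ denote the least valuation of its entries modulo $p$, where $v(\varpi)=1$. Thus $v(\xi)=1$ and $v(\nu)=\frac1{p-1}$.

We use the following results of Ansch\"utz and Le Bras \cite[\S4]{ALB}. Let $\mathcal H$ be a $p$-divisible group over a quasi-syntomic ring $R$, for example $\OO_L[[t]]$ or a perfectoid ring. To each bounded prism $(B,(\xi))$ over $\Ainf$ with a map $R\to B/\xi$ is attached a finite projective $B$-module $M$, of rank the height of $\mathcal H$, and an injection $\Phi\colon\varphi^*M\to M$ whose cokernel is projective over $B/\xi$. This is contravariant in $\mathcal H$, commutes with base change, and has the following properties.
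\begin{itemize}
\item[(a)] If $R$ is perfectoid and $B=W(R^\flat)$, the functor is fully faithful.
\item[(b)] For $\Q_p/\Z_p$ and $\mu_{p^\infty}$, the module $M$ has a generator on which Frobenius acts by $1$ and by $\xi$ respectively.
\item[(c)] The module $\varphi^*M$ recovers the crystalline Dieudonn\'e crystal $\DD(\mathcal H)$, naturally in $\mathcal H$ and $R$. In particular $\varphi^*M=\DD(\mathcal H)(B)$, with its Frobenius, for $R=\kbar[[t]]$ and $B=W(\kbar)[[t]]$. Also $\varphi^*M/\xi=\DD(\mathcal H)(\OO_\Cp)$ for $R=\OO_\Cp$ and $B=\Ainf$. These two identifications agree over $\kbar$.
\end{itemize}

Apply this to $\cG$ and the local ring $B=\Ainf[[t]]$, with $\varphi(t_i)=t_i^p$. There are bases of $H=\varphi^*M$ and of $M$ in which $\Phi$ is the block matrix $\Delta=\left(\begin{smallmatrix}1&0\\0&\xi\end{smallmatrix}\right)$. Write $H=H_0\oplus H_1$ accordingly (no graphs occur in this section). The map $M\to H$, $m\mapsto1\otimes m$, is given in coordinates by $U\varphi$ for an invertible matrix $U=U(t)$. So the Frobenius of $M$ is $\Delta U\varphi$. Put $U_0=U(0)$. The following normal form is familiar from crystalline deformation theory; cf.\ \cite[\S7]{Fa}.

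\begin{lemma}\label{normal}
The bases can be chosen so that $U=\left(\begin{smallmatrix}1&X\\0&1\end{smallmatrix}\right)U_0$ with $X(0)=0$. If $d=1$, the reduction of $-X'(0)$ to $\kbar$ is the matrix of $\kappa$.
\end{lemma}

\begin{proof}
Factor $UU_0^{-1}=Q\left(\begin{smallmatrix}1&X\\0&1\end{smallmatrix}\right)$ with $Q$ block lower triangular, and suppose that $Q\equiv1\bmod(t)^j$. This holds for $j=1$. The matrix $P=\Delta Q\Delta^{-1}$ is invertible over $B$. Changing the bases of $M$ and $H$ by $P$ and $Q$ preserves $\Delta$ and replaces $U$ by $Q^{-1}U\varphi(P)$. The new $Q$ is $1$ modulo $(t)^{pj}$, so the process converges $(t)$-adically.

Let $d=1$ and specialise to $W(\kbar)[[t]]$, where $\xi$ becomes $p$. By (c), $H$ becomes the crystalline Dieudonn\'e module. The Hodge filtration of $H/p$ is the summand whose Frobenius pullback is the kernel of $\varphi^*\Phi$, so it is $H_1/p$. In the basis of $H$ given by the columns of $U$, Frobenius has matrix $\varphi(\Delta U)$, a function of $t^p$. Since Frobenius is horizontal, the connection matrix in this basis vanishes at $t=0$. The same then holds for the basis $UU_0^{-1}$, in which $\eta\in H_1$ has coordinates $(-X\eta,\eta)$. Differentiating at $t=0$ gives the claim.
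\end{proof}

By (a) and (b), $\Hom(\Q_p/\Z_p,G)$ is the group of row vectors $x$ over $\Ainf$ with $x\Delta U_0=\varphi(x)$, and $\Hom(G,\mu_{p^\infty})$ is the group of column vectors $y$ with $\Delta U_0\varphi(y)=\xi y$. Composition is a perfect pairing between them, with values in $\Ainf^{\varphi=\xi}=\Z_p\nu$. Dual bases therefore form square matrices $\bx=(\bx_0\ \ \bx_1)$ and $\by=\binom{\by_0}{\by_1}$ with
\begin{equation}\label{periods}
 \bx\by=\by\bx=\nu,\qquad\varphi(\bx)U_0^{-1}=(\bx_0\ \ \xi\bx_1),\qquad U_0\varphi(\by)=\binom{\xi\by_0}{\by_1}.
\end{equation}
In particular $\by_0\bx_0=\nu$ and $\by_1\bx_0=0$.

\begin{lemma}\label{ht}
We have $v(\bx_0)=v(\by_1)=h<\frac1{p-1}$. Let $a$ and $b$ be the reductions to $\kbar$ of $\varpi^{-h}(\bx_0\bmod p)$ and $\varpi^{-h}(\by_1\bmod p)$. Then $ba=0$, the rows of $a$ span $\Omega(G^\vee)$, and the columns of $b$ span $\Omega(G)$.
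\end{lemma}

\begin{proof}
We use (c) and the functoriality of the sequence $0\to\omega_G\to\DD(G)(\OO_\Cp)\to\operatorname{Lie}G^\vee\to0$. If $\chi\colon G\to\mu_{p^\infty}$ corresponds to $y$, then $d\chi$ is, up to a fixed unit, the vector $U_0\varphi(y)\equiv\binom0{y_1}\bmod\xi$. Likewise the differential of the character of $G^\vee$ dual to $x$ is the linear form $(x_0\ \ 0)\bmod\xi$. So $\bx_0$ and $\by_1$ have valuation $h$ modulo $\xi$. As $\Ainf/(p,\xi)=\OO_\Cp/p$, we get
$$\min(1,v(\bx_0))=\min(1,v(\by_1))=\min(1,h).$$
Suppose $h\ge\frac1{p-1}$. Then $\by_0\bx_0=\nu$ forces $v(\by_0)=0$. So $U_0\varphi(\by)$ has a unit entry, which by \eqref{periods} lies in $\by_1$. This gives $h=0$, a contradiction. Hence $h<\frac1{p-1}\le1$, and the remaining claims follow.
\end{proof}

\subsection{The Frobenius equation}
Let $S=\OO_\Cp\langle s_1^{1/p^\infty},\dots,s_d^{1/p^\infty}\rangle$, and write $s_i$ also for the corresponding element of $S^\flat$. For $r>0$, map $\Ainf[[t]]$ to $W(S^\flat)$ by $t_i\mapsto[\varpi^rs_i]$. This is a map of prisms, and modulo $\xi$ it is $t_i\mapsto p^rs_i$. Define a matrix over $W_n(S^\flat[1/\varpi])$ by
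$$\Theta=(\xi\nu)^{-1}\,\bx_0X\by_1 .$$
It satisfies $\Theta^2=0$.

\begin{lemma}\label{lang}
The cover $\cG[p^n]$ is constant on $D_r$ if and only if there is an invertible matrix $g$ over $W_n(S^\flat[1/\varpi])$ with
\begin{equation}\label{frob}
 \varphi(g)=g(1+\Theta).
\end{equation}
\end{lemma}

\begin{proof}
The group $\Z_p(1)^d$ acts on the connected scheme $\Spec S[1/p]$ and fixes the point $s=0$, so it fixes every section of $\cG[p^n]$. Its invariants in $S[1/p]$ are the functions on $D_r$. So $\cG[p^n]$ is constant on $D_r$ if and only if it is constant over $S[1/p]$.

Let $S'$ be the ring of power-bounded elements in the completed universal pro-finite \'etale cover of $S[1/p]$, and let $\Pi$ be the Galois group. The ring $S'$ is perfectoid, and the Tate modules of $\cG$ and $\cG^\vee$ are $\Hom(\Q_p/\Z_p,\cG_{S'})$ and $\Hom(\cG_{S'},\mu_{p^\infty})$. As in \eqref{periods}, a basis of the former gives a matrix $\bz$ with $\bz\Delta U=\varphi(\bz)$, which is invertible over $W(S'^\flat[1/\varpi])$ because it divides $\nu$. The group $\Pi$ acts on its rows as on the Tate module. The invertible solutions modulo $p^n$ are the $c\bz$ with $c$ invertible over $\Z/p^n$. The $\Pi$-invariants in $W_n(S'^\flat[1/\varpi])$ are $W_n(S^\flat[1/\varpi])$. So $\cG[p^n]$ is constant if and only if $z\Delta U=\varphi(z)$ has an invertible solution over the latter ring. Put $z=g\bx$ and multiply on the right by $\varphi(\by)$. By \eqref{periods} the equation becomes $g(\xi\nu+\bx_0X\by_1)=\xi\nu\,\varphi(g)$.
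\end{proof}

Let $\fn=\bigcup_{c>0}[\varpi^c]W_n(S^\flat)$, the kernel of $W_n(S^\flat)\to W_n(\kbar[s^{1/p^\infty}])$. Let $\bar X_i$ be the reduction to $\kbar$ of the coefficient of $t_i$ in $X$.

\begin{lemma}\label{estimate}
The matrix $[\varpi^{\rho_n-r}]\Theta$ has entries in $W_n(S^\flat)$, and for some $c_0\in\kbar^\times$
$$[\varpi^{\rho_n-r}]\,\Theta\equiv p^{n-1}c_0\sum\nolimits_ia\bar X_ib\,s_i\pmod\fn .$$
\end{lemma}

\begin{proof}
In $W_n(S^\flat[1/\varpi])$ put $T=p/[\varpi]$, so that $T^n=0$. Consider the subring $\Lambda=W_n(S^\flat)[T]$ and its ideal $\Lambda^+=\bigcup_{c>0}[\varpi^c]\Lambda$. We have
\begin{equation}\label{clear}
 [\varpi^{n-1}]T^{n-1}=p^{n-1},\qquad[\varpi^{n-1}]T^j\in\fn\quad(0\le j<n-1).
\end{equation}
Hence $[\varpi^{n-1}]\Lambda\subset W_n(S^\flat)$ and $[\varpi^{n-1}]\Lambda^+\subset\fn$. In particular every element of $\Lambda^+$ has a power in $\fn$, so $1+\Lambda^+\subset\Lambda^\times$.

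For $c<1$ we have $p/[\varpi^c]\in\Lambda^+$. So if $f\in\Ainf$ has $v(f)\ge c$ with $0\le c<1$, then $f/[\varpi^c]$ lies in $\Lambda$, and its class modulo $\Lambda^+$ is the image in $\kbar$ of $\varpi^{-c}(f\bmod p)$. By Lemma \ref{ht} this applies to $\bx_0$ and $\by_1$ with $c=h$. It also applies to both factors of $\nu=\varphi^{-1}(\xi)\varphi^{-1}(\nu)$, which have valuations $\frac1p$ and $\frac1{p(p-1)}$. Finally, $\xi$ is a unit of $\Ainf$ times $[\varpi]-p=[\varpi](1-T)$. Thus, modulo $\Lambda^+$,
$$\frac{\bx_0}{[\varpi^h]}\equiv a,\qquad\frac{\by_1}{[\varpi^h]}\equiv b,\qquad\frac X{[\varpi^r]}\equiv\sum_i\bar X_is_i,\qquad\frac{\xi\nu}{[\varpi^{p/(p-1)}]}\equiv c_0^{-1}(1-T)$$
for some $c_0\in\kbar^\times$. As $\rho_1=\frac p{p-1}-2h$, the matrix $[\varpi^{\rho_1-r}]\Theta$ has entries in $\Lambda$ and is congruent to $c_0(1+T+\dots+T^{n-1})\sum_ia\bar X_ib\,s_i$. Now multiply by $[\varpi^{n-1}]$ and use \eqref{clear}.
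\end{proof}

\begin{proof}[Proof of Theorem \ref{disc}]
The bound on $h$ is in Lemma \ref{ht}.

(1) If $r>\rho_n$, then $\Theta$ has entries in $\fn$ by Lemma \ref{estimate}. So the product
$$g=\cdots(1-\varphi^2\Theta)(1-\varphi\Theta)(1-\Theta)$$
converges. It is invertible and solves \eqref{frob}.

(2) Let $r=\rho_n$. Then $\Theta\equiv p^{n-1}sN\bmod\fn$ with $N=c_0a\bar X_1b$. By Lemmas \ref{normal} and \ref{ht} and the hypothesis on $\kappa$, we have $N\ne0$ and $N^2=0$.

Suppose that \eqref{frob} has an invertible solution $g$. As $1+\Theta$ is invertible over $W_n(S^\flat)$, Lang's theorem shows that the invertible solutions form a finite \'etale $S^\flat$-scheme. The ring $S^\flat$ is integrally closed in $S^\flat[1/\varpi]$, so $g$ is invertible over $W_n(S^\flat)$, and we reduce it modulo $\fn$. Its value at $s=0$ is fixed by $\varphi$, so we may assume that this value is $1$. As $g\bmod p^{n-1}$ is fixed by $\varphi$, we can write $g=1+p^{n-1}f$, where $f$ is a matrix over $\kbar[s^{1/p^\infty}]$ with no constant term. The equation becomes
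$$f^{(p)}-f=sN\quad(n\ge2),\qquad f^{(p)}-f=sN+sfN\quad(n=1),$$
where $f^{(p)}$ is the entrywise $p$th power. In both cases the term of $f$ of lowest degree is $-sN$, so $f$ has degree $k\ge1$. The top term of $f^{(p)}$ has degree $pk>k$, and can only be matched by a term of $sfN$. So $n=1$ and $pk\le k+1$, which forces $k=1$ and $f=-sN$. But then $sfN=0$, a contradiction.
\end{proof}

\subsection{Rational points}
To pass from covers to Galois modules we need the following lemma, in the spirit of Saito's completely split coverings \cite{Sa}.

\begin{lemma}\label{split}
Let $Z$ be a finite \'etale cover of the closed unit disc $D$ over $L$. Suppose that for every finite $L'/L$, all points of $Z$ above $D(L')$ are $L'$-rational. Then $Z$ becomes constant over a finite extension of $L$.
\end{lemma}

\begin{proof}
Let $B$ be the ring of power-bounded functions on $Z$. By the reduced fibre theorem \cite{BLR4} we may enlarge $L$ so that $\bar Z=\Spec B/\pi_L$ is reduced. The ring $B$ is normal and finite over the regular two-dimensional ring $\OO_L\langle s\rangle$. So it is flat, and in fact free, since $B/\pi_L$ is free over $k_L[s]$.

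Let $\bar z\in\bar Z(\kbar)$ lie above $\bar s$, and let $L'/L$ be unramified with residue field $k_L(\bar s)$. By flatness, every lift $s_0\in\OO_{L'}$ of $\bar s$ has a preimage specialising to $\bar z$, and by hypothesis this is an $\OO_{L'}$-point. In particular $\bar z$ is defined over $k_L(\bar s)$. Such preimages of $s_0$ and $s_0+\pi_L$ differ, modulo $\pi_L^2$, by a tangent vector at $\bar z$ on which $ds\ne0$. So $\bar Z\to\mathbb A^1$ is \'etale at all smooth points of $\bar Z$.

The discriminant of $B$ is therefore a unit of $L\langle s\rangle$ with non-zero reduction, hence a unit of $\OO_L\langle s\rangle$. So $B$ is \'etale. Every closed point of $\mathbb A^1$ splits in $\bar Z$, so $\bar Z$ is a constant cover by Chebotarev's theorem. By Hensel's lemma so is $Z$.
\end{proof}

\section{Curves and Jacobians}\label{seccurves}

We return to the notation of the introduction, and begin with $l\neq p$.

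\begin{proof}[Proof of Theorem \ref{mainl}]
(1) This is immediate from Corollary \ref{cortate} and \eqref{defu}.

(2) By Lemma \ref{coords}(1) we can choose coordinates that match on the special fibres. Both models are regular, so $w_e=q'_e/q_e$ is a unit. By the same lemma its reduction $\bar w_e$ does not depend on the choices. So the family $(\bar w_e)$, indexed by the non-separating nodes, is $G_K$-invariant. The invariant families form the group $\prod k_e^\times$, with one factor for each orbit, and this has order prime to $l$. Hence $w$ has a compatible system of $l^n$th roots $z$ with invariant reductions. For these $\tau_{\sigma z/z}$ vanishes in $J_\fm$, and Lemma \ref{twist} gives compatible equivariant isomorphisms $A[l^n]\cong A'[l^n]$.

(3) Take $L$ as in Lemma \ref{change}, with $m=l$ and $\fb=\fm$. It contains $\mu_l$ by the Weil pairing, so some $w\in\OO_L^\times$ is not an $l$th power. Now apply the lemma.
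\end{proof}

\begin{proof}[Proof of Corollary \ref{corhyp}]
We may take $c=c'$. We construct models that are congruent modulo $\fm$. Let $V$ be the multiplicative group of functions on $C_\Kbar$ generated by $\Kbar^\times$, $y$ and the $x-\alpha$. Fixing $\Kbar^\times$ and $y$ and sending $x-\alpha$ to $x-\alpha'$ defines an equivariant isomorphism $V\to V'$, written $f\mapsto f'$.

Let $\cP/\OO$ be the stable model of $\mathbb P^1$ marked at $\cR\cup\{\infty\}$, and let $\cX$ be its normalisation in $C_\Kbar$. As $p\ne2$, it is smooth above the smooth points of $\cP$, and we will see that it is nodal above the nodes. It carries an action of $G_K$ and descends to a finite Galois extension. Define $\cX'$ in the same way.

The components of $\cP_\kbar$ correspond to the clusters $\fs$, that is, the intersections of $\cR$ with discs that have at least two elements. The bijection of roots preserves clusters. If $\alpha,\beta\in\fs$ are at maximal distance, $z=\frac{x-\alpha}{\beta-\alpha}\in V$ is a coordinate on the component. For a root $\theta$,
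$$x-\theta=(\beta-\alpha)\Bigl(z-\frac{\theta-\alpha}{\beta-\alpha}\Bigr)\quad(\theta\in\fs),\qquad
 x-\theta=(\alpha-\theta)\Bigl(1+\frac{\beta-\alpha}{\alpha-\theta}z\Bigr)\quad(\theta\notin\fs).$$
The constants here change by factors in $1+\fm$ on passing to $C'$. The part of $\tilde Y$ above this component is obtained by adjoining the reduction of a suitable constant multiple of $y$. So there is an isomorphism $\tilde Y\to\tilde Y'$, compatible with the matching of clusters, under which $f$ and $f'$ have the same restriction to each component along which $f\in V$ is a unit. This property determines the isomorphism, so it is equivariant.

A node of $\cP_\kbar$ joins a cluster $\fs$ to a maximal subcluster $\ft$. Choose $\alpha,\theta\in\ft$ at maximal distance and $\beta\in\fs\smallsetminus\ft$. Then $z=\frac{x-\alpha}{\beta-\alpha}$ and $q/z$ are coordinates at the node, where $q=\frac{\theta-\alpha}{\beta-\alpha}$. Near the node $y^2=a^2z^{|\ft|}\epsilon$, with $a\in\Kbar^\times$ and $\epsilon$ a unit with value $1$ at the node. The same holds for $C'$, with $z'$ in place of $z$ and the same $a$ and $q$. Put $f=y/(az^{\lfloor|\ft|/2\rfloor})\in V$.

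If $|\ft|$ is even, there are two nodes above this one. They are distinguished on both branches by the value $f=\pm1$, and have coordinates $z,\ q/z$. If $|\ft|$ is odd there is one node, with coordinates $f,\ \sqrt q/f$. In both cases the isomorphism respects the gluing of branches, and $V\to V'$ takes these coordinates to matching coordinates with the same product. So the models are congruent modulo $\fm$, and Theorem \ref{mainl}(1) applies.
\end{proof}

From now on $K/\Q_p$ is finite.

\begin{lemma}\label{hzero}
We have $h=0$ if and only if $H_1\ne0$ or some component of $\tilde Y$ has positive $p$-rank. If $H_1=0$, then $h$ is the invariant attached in \S\ref{secdisc} to $G=\Pic^0_{\cC/\OO_F}[p^\infty]$. In all cases $h<\frac1{p-1}$.
\end{lemma}

\begin{proof}
By duality, a character of a $p$-divisible subgroup of a $p$-divisible group over $\OO_\Cp$ extends to the whole group. The condition in the lemma says that $\hat A$ contains $\hat{\mathbb G}_m$. If so, the identity of $\hat{\mathbb G}_m$ extends to a $\chi$ with $v(d\chi)=0$. If not, every $\chi$ is trivial over $\kbar$, so $h>0$. When $H_1=0$, $\Pic^0_{\cC/\OO_F}$ is a principally polarised abelian scheme, so $G\cong G^\vee$, and $\hat A$ is the connected part of $G$. This gives the second claim, and the third follows from Theorem \ref{disc}.
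\end{proof}

\begin{proof}[Proof of Theorem \ref{mainp}]
In (2) it suffices to take $r=\rho_n$.

\emph{Case $H_1\ne0$.} Here $\rho_n=n+\frac1{p-1}$, and (1) follows from Theorem \ref{main} with $m=p^n$ and $\fb=(p^{r-n})$.

For (2), take $L$ as in Lemma \ref{change}; it contains $\mu_{p^n}$. Put $\lambda=\zeta_p-1$. We have
$$(1+\lambda z)^{p^n}=1+p^n\lambda f(z),\qquad f(z)\equiv z-z^p\bmod\fm .$$
Choose $c\in\OO_L$ whose reduction is not of the form $z-z^p$ with $z\in k_L$, and let $w=1+p^n\lambda c$. By Hensel's lemma $w$ has a $p^n$th root $1+\lambda z$ with $z$ integral and $\bar z\notin k_L$. As $\mu_{p^n}\subset L$, no $p^n$th root of $w$ lies in $L$. Lemma \ref{change}, with $\fb=(\lambda q_e)$, now gives a curve $C'$ with $G_L$ acting non-trivially on $A'[p^n]$. Its model is congruent to $\cC_{\OO_L}$ modulo $w-1$, which has valuation $\rho_n$.

\emph{Case $H_1=0$.} (1) Enlarge $F$ so that it contains $p^r$ and the congruence is defined over $\OO_F/p^r$. Let $G$ and $G'$ be the $p$-divisible groups of $\Pic^0_{\cC/\OO_F}$ and $\Pic^0_{\cC'/\OO_F}$. They carry semilinear actions of $\Gal(F/K)$ and are equivariantly isomorphic modulo $p^r$. Their common special fibre has a universal deformation $\cG$ over a power series ring $R=\OO_F[[t]]$ \cite[Cor.~4.8]{Il}, and its deformations have no non-trivial automorphisms. So $\Gal(F/K)$ acts semilinearly on $R$ and $\cG$. Moreover $G$ and $G'$, with their actions, are the pullbacks of $\cG$ along two equivariant maps $R\to\OO_F$ that agree modulo $p^r$.

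Choose $t$ so that the first map is $t=0$. Then $D_r$ is stable under $G_K$ and contains both points, and $G_K$ acts on the group of sections of $\cG[p^n]$ over $D_r$. By Theorem \ref{disc}(1), evaluation at the two points maps this group isomorphically onto $A[p^n]$ and onto $A'[p^n]$. Both evaluation maps are equivariant.

(2) The components $\Gamma$ of $Y$ are smooth, and $\omega_G\otimes\kbar=\bigoplus_\Gamma H^0(\Gamma,\Omega^1_\Gamma)$. The polarisation identifies $\Omega(G^\vee)$ with $\Omega(G)$, which is non-zero by the definition of $h$. Choose $\eta\in\Omega(G)$ and a component $\Gamma$ with $\eta_\Gamma\ne0$. By Serre duality there is $\theta\in H^1(\Gamma,T_\Gamma)$ with $\langle\theta,\eta_\Gamma^2\rangle\ne0$. Deform $\Gamma$ to first order by $\theta$, lift the points where it meets the other components, and glue it to the constant deformations of those components. This is a locally trivial first order deformation of $Y$. The Kodaira--Spencer pairing of a Jacobian is given by multiplication of differentials \cite[\S2]{OS}, so
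$$\kappa(\eta,\eta)=\pm\langle\theta,\eta_\Gamma^2\rangle\ne0 .$$

Take a finite $L/F$ that contains $p^{\rho_n}$ and over which this deformation, the branches of the nodes and the points of $A[p^n]$ are defined. The versal deformation ring of $\cC_{k_L}$ is a power series ring over $\OO_L$, with the smoothing parameters of the nodes among its variables \cite[\S1]{DM}. The model $\cC_{\OO_L}$ comes from an $\OO_L$-point of it. Our first order deformation is a tangent vector along which the smoothing parameters vanish. Take a line through this point whose direction lifts this vector and along which the smoothing parameters are constant. After algebraisation we obtain a semistable curve $\cC_t$ over $\OO_L[[t]]$, smooth away from $p=0$, with $\cC_0=\cC_{\OO_L}$.

Its $\Pic^0$ is an abelian scheme, whose $p$-divisible group $\cG$ satisfies the hypothesis of Theorem \ref{disc}(2). So $\cG[p^n]$ is not constant on $D_{\rho_n}$. By Lemma \ref{split}, after enlarging $L$ there is $t_0\in L$ with $v(t_0)\ge\rho_n$ such that $G_L$ acts non-trivially on the fibre at $t_0$. The model $\cC_{t_0}$ is congruent to $\cC_{\OO_L}$ modulo $p^{\rho_n}$, and we take $C'$ to be its generic fibre.
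\end{proof}

\end{document}
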